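\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\gr}{\bar{\nabla}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}_{b}}
\newcommand{\dist}{\operatorname{dist}}

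\begin{document}
\title[Uniqueness of nonlocal entropy gradient flows]{Uniqueness and non-uniqueness of entropy gradient flows for nonlocal diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the equation
\[
\partial_t u_t(x)+\int_X\big(u_t(x)-u_t(y)\big)J(x,dy)=0\qquad(\dagger)
\]
is the unique gradient flow of the relative entropy in the nonlocal Wasserstein geometry. Here $J$ is a possibly singular L\'evy-type kernel on a Polish space, reversible for a probability measure $\pi$. If the continuity equation is tested against the domain of a Dirichlet form, then existence, uniqueness and the chain rule hold for all data of finite entropy, with no further hypothesis. For the usual Lipschitz test functions, we show that uniqueness, the chain rule and a weighted density condition are equivalent.

For $J(x,dy)=|x-y|^{-d-\alpha}\pi(dy)$ on $\R^d$ or $\T^d$ we find the sharp thresholds. Uniqueness holds for every $\pi$ exactly when $d+\alpha<3$, and for every $\pi$ with bounded density exactly when $d+\alpha\le3$. When $d+\alpha>3$, it holds for every density of class $C^s$ exactly when $s\ge\alpha/2$. These results extend and correct a theorem of Warren.
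\end{abstract}

\maketitle
\tableofcontents

The Kolmogorov equation $(\dagger)$ of a reversible jump process is formally the gradient flow of the relative entropy for the nonlocal Wasserstein metric of Erbar \cite{Erb}. For singular kernels $J(x,dy)=\eta(x,y)\pi(dy)$ on $\R^d$ or $\T^d$, Warren \cite[Thm.~32]{War} states that this gradient flow exists and is unique whenever $\pi$ is absolutely continuous and $\eta$ is continuous, positive and nearly translation invariant. We find the exact range of validity of this conclusion. Existence needs none of these hypotheses. Uniqueness holds in many cases which they exclude, but it fails in some cases which they allow, even for the fractional kernel. It can always be restored by enlarging the class of test functions.

The article is organized as follows. Section \ref{sec:intro} locates the difficulty in the formal argument and reviews earlier work. Section \ref{sec:prelim} fixes the setting. Section \ref{sec:chain} states a chain rule which is valid at every time and for unbounded densities (Proposition \ref{prop:chain}). Section \ref{sec:exist} contains the unconditional existence and uniqueness theorem (Theorem \ref{thm:domain}) and the necessary and sufficient condition for uniqueness in Erbar's metric (Theorem \ref{thm:criterion}). In Section \ref{sec:frac} we give explicit sufficient conditions (Theorem \ref{thm:sufficient}) and show that those for fractional kernels are sharp (Theorem \ref{thm:counter}). The approximation arguments and the proof of the chain rule occupy the two appendices.

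\section{Introduction}\label{sec:intro}

\subsection{The formal argument and its obstruction}

Write $\vartheta(dx,dy)=\pi(dx)J(x,dy)$ and $\gr\varphi(x,y)=\varphi(y)-\varphi(x)$, and let $\hat u(x,y)$ be the logarithmic mean of $u(x)$ and $u(y)$. Suppose that a density $u_t$ is transported by a flux $j_t$, so that
\[
\frac{d}{dt}\int\varphi\,u_t\,d\pi=\frac12\iint\gr\varphi\;j_t\,d\vartheta
\]
for Lipschitz $\varphi$. If we may take $\varphi=\log u_t$, then the entropy $\cH$ satisfies
\[
\frac{d}{dt}\cH(u_t)+\frac14\iint\frac{j_t^2}{\hat u_t}\,d\vartheta+\frac14\iint\frac{|\gr u_t|^2}{\hat u_t}\,d\vartheta=\frac14\iint\frac{|j_t+\gr u_t|^2}{\hat u_t}\,d\vartheta .
\]
The left side is then nonnegative, and it vanishes exactly when $j_t=-\gr u_t$, which is equation $(\dagger)$.

Everything depends on the admissibility of $\log u_t$. The flux only satisfies $j_t^2/\hat u_t\in L^1(\vartheta)$, so one should approximate $\log u_t$ by Lipschitz functions in the energy \emph{weighted by} $\hat u_t$. We prove that this kind of approximation, condition (R) below, is necessary for uniqueness as well as sufficient.

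\subsection{Motivation and related work}

\subsubsection*{Nonlocal Wasserstein gradient flows}
The gradient structure for finite Markov chains is due to Maas, Mielke, and Chow, Huang, Li and Zhou \cite{Maas,Mie,CHLZ}. Erbar \cite{Erb} extended it to jump kernels on $\R^d$ and treated a class of translation invariant ones. Peletier, Rossi, Savar\'e and Tse \cite{PRST} developed a complete theory for kernels of bounded total rate.

Warren's uniqueness theorem rests on a chain rule at almost every time \cite[Prop.~29]{War}. Theorem \ref{thm:counter} shows that both fail under the hypotheses stated there. The convolution estimates of \cite{War} use joint convexity of the action and of the Fisher information in the pair $(\rho,\pi)$ \cite[Props.~10 and 12]{War}, and this is not available because $\rho\otimes\pi$ is not affine in the pair. For instance, average two pairs $(\rho_i,\pi_i)$ with $\pi_i=\frac12(\delta_{a_i}+\delta_b)$ and with different densities at $a_1$ and $a_2$. The Fisher information acquires a term of order $\eta(a_1,a_2)$, which blows up as $a_1\to a_2$. We use convexity only for fixed $\pi$. For the nonlocal Fokker--Planck equations which motivate \cite{War}, with locally bounded potential, we confirm uniqueness and obtain the chain rule at every time.

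\subsubsection*{Reflecting solutions}
The closest work is that of Hoeksema, Rossi and Tse \cite{HRT}, who consider general L\'evy-type kernels on metric spaces. They test the continuity equation against all bounded functions of finite energy, and prove existence, uniqueness and a chain rule for \emph{bounded} densities. They show that Lipschitz test functions suffice for bounded densities if they are dense in the energy space, and they exhibit non-uniqueness for a kernel which forbids jumps across a point. They leave open the treatment of unbounded densities and of smaller test spaces, for which they propose the restricted Fisher information used below. Theorem \ref{thm:domain} settles both questions for the Boltzmann entropy with quadratic dissipation; we do not treat their more general dissipation potentials. Example \ref{ex:cantor} shows that density of Lipschitz functions no longer implies uniqueness once the data are unbounded.

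Our use of convexity for uniqueness is Gigli's argument \cite{Gig}, as in \cite{War,HRT}. The local model for identifying a Dirichlet semigroup with an entropy flow is \cite{AGS14}.

\subsubsection*{Density of smooth functions}
Smooth functions are known to be dense in nonlocal energy spaces for locally shift-bounded kernels \cite{SU} and for certain power weights \cite{DV,Kij}. For local energies, density can fail by an example of Zhikov \cite{Zh}, while it holds if the square root of the weight is a Sobolev function \cite{RZ}. Our counterexamples follow Zhikov's idea of two conducting regions which meet along a thin set. The use of a fractal contact set goes back to \cite{FMM,BDS}, and \cite{Bal} gives nonlocal examples of double phase type. In our situation the kernel is prescribed and direct jumps between the two regions cannot be switched off. This is the origin of the threshold $d+\alpha=3$, which we have not found in the literature.

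\section{Preliminaries}\label{sec:prelim}

\subsection{Jump kernel, action and Fisher information}

The following assumption is in force throughout.

\begin{assumption}\label{as:levy}
$(X,\mathsf d)$ is a complete separable metric space, $\pi$ is a Borel probability measure, and $J$ is a Borel kernel with $J(x,\{x\})=0$. The measure $\vartheta(dx,dy)=\pi(dx)J(x,dy)$ is symmetric, and
\[
M:=\operatorname*{ess\,sup}_x\int\big(1\wedge\mathsf d(x,y)^2\big)J(x,dy)<\infty .
\]
\end{assumption}

A \emph{density} is a probability density with respect to $\pi$. The logarithmic mean $\theta(a,b)=\int_0^1a^\tau b^{1-\tau}d\tau$ is concave, $1$-homogeneous, nondecreasing in each variable, and at most $(a+b)/2$. With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$, the functions $j^2/\theta(a,b)$ and
\[
\Psi(a,b):=(a-b)^2/\theta(a,b)=(a-b)(\log a-\log b)
\]
are jointly convex and lower semicontinuous. For $u\ge0$ put $\hat u(x,y)=\theta(u(x),u(y))$ and $\Psi[u](x,y)=\Psi(u(x),u(y))$. With $\phi(z)=z\log z-z+1$, define
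\begin{align*}
\cH(u)&=\int\phi(u)\,d\pi, & \cI(u)&=\frac12\iint\Psi[u]\,d\vartheta,\\
\cA(u,j)&=\frac12\iint\frac{j^2}{\hat u}\,d\vartheta, & \cE_u(\varphi)&=\frac12\iint|\gr\varphi|^2\,\hat u\,d\vartheta .
\end{align*}
We write $\cE=\cE_1$, and use the same letters for the associated bilinear forms. For a density $u$, symmetry and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:levy}
\iint(1\wedge\mathsf d^2)\,\hat u\,d\vartheta\le M,\qquad\iint(1\wedge\mathsf d)|j|\,d\vartheta\le\sqrt{2M\cA(u,j)} .
\end{equation}
In particular $\cE_u$ is finite on the space $\Lip$ of bounded Lipschitz functions. Comparing integrands, we also have
\begin{equation}\label{eq:trunc}
\cE(u\wedge k)\le k\,\cI(u\wedge k)\le k\,\cI(u),\qquad\cE_u(\log(u\wedge k))\le\cE_u(\log u)=\cI(u),
\end{equation}
where the second chain is for $u>0$.

\subsection{Dirichlet spaces}

For a density $u$ with $\inf u>0$, let $\cF_u$ be the closure of $\Lip$ for the norm $(\|\varphi\|^2_{L^2(u\pi)}+\cE_u(\varphi))^{1/2}$. Then $(\cE_u,\cF_u)$ is a Dirichlet form on $L^2(u\pi)$; see \cite{FOT} for background. Set
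\[
\cF_{\min}=\cF_1,\qquad\cF_{\max}=\{\varphi\in L^2(\pi):\cE(\varphi)<\infty\}.
\]
A \emph{domain} is a space $\cF$ with $\cF_{\min}\subseteq\cF\subseteq\cF_{\max}$ such that $(\cE,\cF)$ is a Dirichlet form on $L^2(\pi)$. Both extreme spaces are domains. The associated semigroup $P^\cF_t$ preserves constants and extends to $L^1(\pi)$.

Each of these forms is stable under composition with Lipschitz functions. Each also has the following \emph{closure property}: an $L^2$ limit of elements of the space whose energies stay bounded belongs to the space. The restricted Fisher information is
\[
\cI_\cF(u)=\begin{cases}\cI(u)&\text{if }u\wedge k\in\cF\text{ for all }k>0,\\+\infty&\text{otherwise.}\end{cases}
\]
By \eqref{eq:trunc}, $\cI_{\cF_{\max}}=\cI$.

\subsection{Nonlocal continuity equation}

\begin{defn}\label{def:ce}
Let $(u_t)$ be a family of densities and $(j_t)$ a jointly measurable family of functions on $X\times X$, with $\cA(u_t,j_t)$ locally integrable in $t$. We write $(u,j)\in\CE$ if
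\begin{equation}\label{eq:ce}
\int\varphi\,(u_t-u_s)\,d\pi=\frac12\int_s^t\!\!\iint\gr\varphi\;j_r\,d\vartheta\,dr
\end{equation}
for all $s<t$ and all $\varphi\in\Lip$. For a domain $\cF$, we write $(u,j)\in\CE_\cF$ if \eqref{eq:ce} holds for all $s<t$ and all bounded $\varphi\in\cF$ with $\int_s^t\cE_{u_r}(\varphi)\,dr<\infty$.
\end{defn}

By \eqref{eq:levy}, $\CE_\cF\subseteq\CE$, and $t\mapsto u_t\pi$ is narrowly continuous. Consequently $t\mapsto u_t$ is measurable into $L^1(\pi)$ and $t\mapsto\cH(u_t)$ is lower semicontinuous. For bounded densities, $\CE_{\cF_{\max}}$ uses the same test functions as the reflecting continuity equation of \cite{HRT}. We call $u$ a \emph{weak solution} of $(\dagger)$ if $(u,-\gr u)\in\CE$. Put
\[
\cL^\cF_T(u,j)=\cH(u_T)-\cH(u_0)+\frac12\int_0^T\big(\cA(u_t,j_t)+\cI_\cF(u_t)\big)dt,\qquad\cL_T=\cL_T^{\cF_{\max}}.
\]

\begin{defn}
A curve $(u_t)_{t\ge0}$ with $\cH(u_0)<\infty$ is an \emph{EDI curve} if there is $j$ with $(u,j)\in\CE$ which satisfies the entropy dissipation inequality $\cL_T(u,j)\le0$ for all $T>0$.
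\end{defn}

\subsection{Nonlocal Wasserstein metric}

The next assumption, taken from \cite{Erb,War}, is needed only to translate our results into metric language.

\begin{assumption}\label{as:metric}
$X$ is $\R^d$ or $\T^d$ and $J(x,dy)=\eta(x,y)\pi(dy)$ with $\eta$ symmetric. For each $f\in C_b(X)$, the function $x\mapsto\int f(y)(1\wedge|x-y|^2)J(x,dy)$ is bounded and continuous. Moreover
\[
\lim_{R\to\infty}\ \sup_x\int_{|x-y|\notin[1/R,R]}(1\wedge|x-y|^2)J(x,dy)=0 .
\]
\end{assumption}

The squared distance $\cW^2$ is the least action needed to join two measures in unit time by a measure-valued solution of the continuity equation \cite[Def.~15]{War}. That definition uses test functions in $C_c^\infty$. They can be replaced by $\Lip$, by \eqref{eq:levy} and dominated convergence. We need only the following fact, in which $|\dot\rho_t|$ is the metric speed.

\begin{fact}[{\cite[Lem.~2.3, Prop.~4.9]{Erb}, \cite[Fact~18]{War}}]\label{fact:speed}
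Let Assumption \ref{as:metric} hold and let $\rho_t=u_t\pi$. If $(u,j)\in\CE$, then $\rho$ is locally $\cW$-absolutely continuous and $|\dot\rho_t|^2\le\cA(u_t,j_t)$ for a.e.\ $t$. Conversely, if $\rho$ is locally absolutely continuous with $|\dot\rho_t|\in L^2_{loc}$, then some $j$ satisfies $(u,j)\in\CE$ and $|\dot\rho_t|^2=\cA(u_t,j_t)$ for a.e.\ $t$.
\end{fact}

Thus, under Assumption \ref{as:metric}, the EDI curves are exactly the locally absolutely continuous curves $\rho_t=u_t\pi$ with
\begin{equation}\label{eq:metricEDI}
\cH(u_T)+\frac12\int_0^T\big(|\dot\rho_t|^2+\cI(u_t)\big)dt\le\cH(u_0)<\infty\qquad\text{for all }T>0 .
\end{equation}
These are the curves considered in \cite[Thm.~32]{War}.

\section{The chain rule for the relative entropy}\label{sec:chain}

\begin{defn}
Let $u$ be a density with $\inf u>0$, $\cH(u)<\infty$ and $\cI(u)<\infty$. We say that \emph{{\rm(R)} holds at $u$} if
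\[
\log(u\wedge k)\in\cF_u\qquad\text{for every }k\ge1 .
\]
We say that \emph{{\rm(R)} holds} if it holds at every such $u$.
\end{defn}

\begin{prop}[Chain rule]\label{prop:chain}
Let $(u,j)\in\CE$ on $[0,T]$, with $\cH(u_t)<\infty$ for every $t$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\cF$ is a domain, $(u,j)\in\CE_\cF$, and $\int_0^T\cI_\cF(u_t)\,dt<\infty$;
\item[(b)] {\rm(R)} holds and $\int_0^T\cI(u_t)\,dt<\infty$.
\end{enumerate}
Then for all $0\le s<t\le T$,
\begin{equation}\label{eq:chain}
\cH(u_t)-\cH(u_s)=\frac12\int_s^t\!\!\iint\gr\log u_r\;j_r\,d\vartheta\,dr ,
\end{equation}
where the integrand is $0$ on $\{\hat u_r=0\}$. In particular $|\cH(u_t)-\cH(u_s)|\le\int_s^t\sqrt{\cA(u_r,j_r)\,\cI(u_r)}\,dr$.
\end{prop}

The proof is in Appendix \ref{app:chain}. It regularizes only in time, and it uses the following lemma.

\begin{lem}\label{lem:average}
Let $(u_\tau)$ be a measurable family of densities and $m$ a probability measure on the parameter set. For every domain $\cF$,
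\[
\cI_\cF\Big(\int u_\tau\,dm\Big)\le\int\cI_\cF(u_\tau)\,dm .
\]
\end{lem}

\begin{proof}
Suppose that the right side $K$ is finite, and let $\bar u=\int u_\tau\,dm$. Jensen's inequality gives $\cI(\bar u)\le K$. By \eqref{eq:trunc}, $v_n=\int(u_\tau\wedge n)\,dm$ is a Bochner integral in the separable Hilbert space $\cF$. Hence $v_n\wedge k\in\cF$, and $\cE(v_n\wedge k)\le k\cI(v_n)\le kK$. Since $v_n\wedge k\to\bar u\wedge k$ in $L^2(\pi)$, the closure property gives $\bar u\wedge k\in\cF$.
\end{proof}

\section{Existence and uniqueness}\label{sec:exist}

\subsection{The gradient flow attached to a domain}

\begin{thm}[Unconditional existence and uniqueness]\label{thm:domain}
Let $\cF$ be any domain and $u_0$ any density with $\cH(u_0)<\infty$. There is exactly one pair $(u,j)\in\CE_\cF$ on $[0,\infty)$ which starts from $u_0$ and satisfies $\cL_T^\cF(u,j)\le0$ for all $T>0$. It is given by $u_t=P_t^\cF u_0$ and $j_t=-\gr u_t$, and
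\begin{equation}\label{eq:dissip}
\cH(u_s)-\cH(u_t)=\int_s^t\cI_\cF(u_r)\,dr\qquad\text{for all }0\le s<t .
\end{equation}
In particular $P_t^\cF u_0$ is a weak solution of $(\dagger)$ and an EDI curve.
\end{thm}

\begin{proof}
\emph{Step 1: existence.} Let $u_t=P_t^\cF u_0$ and $u_t^n=P_t^\cF(u_0\wedge n)$, so that $u_t^n\uparrow u_t$. For $\eps>0$, the function $v_t=u^n_t+\eps$ is bounded above and below. For $t>0$ it lies in the domain of the generator, and
\[
\frac{d}{dt}\int\phi(v_t)\,d\pi=-\cE(v_t,\log v_t)=-\cI(v_t).
\]
Integrating and letting $\eps\to0$, we obtain from Fatou's lemma
\begin{equation}\label{eq:apriori}
\int_0^\infty\cI(u_t^n)\,dt\le\int\phi(u_0\wedge n)\,d\pi\le\cH(u_0),\qquad n\ge1 .
\end{equation}
By \eqref{eq:trunc}, the closure property and Fatou's lemma, $\cI_\cF(u_t)\le\liminf_n\cI(u_t^n)$ for $t>0$. Hence $\int_0^\infty\cI_\cF(u_t)\,dt\le\cH(u_0)$. Also $\cH(u_t)\le\cH(u_0)$ by Jensen's inequality.

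Let $\varphi\in\cF$ be bounded, with $\int_s^t\cE_{u_r}(\varphi)\,dr<\infty$. The pair $(u^n,-\gr u^n)$ satisfies \eqref{eq:ce} for this $\varphi$. Since $u^n\le u$, we have $|\gr u^n|^2\le\Psi[u^n]\,\hat u$. By \eqref{eq:apriori}, the functions $\gr u^n/\sqrt{\hat u}$ are therefore bounded in $L^2(dr\,d\vartheta)$. They converge almost everywhere, hence weakly, to $\gr u/\sqrt{\hat u}$. Pairing with $\sqrt{\hat u}\,\gr\varphi$ gives \eqref{eq:ce} for $(u,-\gr u)$. As $\cA(u_t,-\gr u_t)=\cI(u_t)$, this pair belongs to $\CE_\cF$. Proposition \ref{prop:chain}(a) now yields \eqref{eq:dissip}, and so $\cL_T^\cF=0$.

\emph{Step 2: uniqueness.} For every pair covered by Proposition \ref{prop:chain}(a), completing the square gives
\begin{equation}\label{eq:square}
\cL_T^\cF(u,j)=\frac12\int_0^T\cA(u_t,j_t+\gr u_t)\,dt\ge0 .
\end{equation}
Thus $\cL_T^\cF\le0$ forces $j=-\gr u$. Let $(u,j)$ and $(u',j')$ be two solutions starting from $u_0$. Their midpoint belongs to $\CE_\cF$, because $\cE_u$ and $\cE_{u'}$ are both at most $2\cE_{(u+u')/2}$. The functional $\cA$ is convex, $\cI_\cF$ is convex by Lemma \ref{lem:average}, and $\cH$ is strictly convex. If $u_T\ne u_T'$, the midpoint would have $\cL_T^\cF<0$, contradicting \eqref{eq:square}.
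\end{proof}

Theorem \ref{thm:domain} is a statement about the action. We do not claim that $\CE_\cF$ describes the absolutely continuous curves of a metric.

\subsection{A necessary and sufficient condition for the metric $\cW$}

\begin{thm}[Characterization of uniqueness]\label{thm:criterion}
An EDI curve starts from every density of finite entropy. The following are equivalent.
\begin{enumerate}
\item[(i)] Condition {\rm(R)} holds.
\item[(ii)] The chain rule \eqref{eq:chain} holds for every $(u,j)\in\CE$ with finite entropy at all times and $\int_0^T\cI(u_t)\,dt<\infty$.
\item[(iii)] Exactly one EDI curve starts from each density of finite entropy.
\end{enumerate}
Under Assumption \ref{as:metric}, where {\rm(iii)} is uniqueness for \eqref{eq:metricEDI}, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\sqrt\cI$ is a strong upper gradient for $\cH$ on $(\{\cH<\infty\},\cW)$. That is, $|\cH(u_t)-\cH(u_s)|\le\int_s^t\sqrt{\cI(u_r)}\,|\dot\rho_r|\,dr$ along every absolutely continuous curve $\rho_r=u_r\pi$ in this set.
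\end{enumerate}
When these conditions hold, $\cF_{\min}=\cF_{\max}$. The EDI curve is then the associated semigroup, and it is the only weak solution of $(\dagger)$ from $u_0$ with finite entropy at all times. When {\rm(R)} fails at $u$, a continuum of distinct EDI curves starts from $u$.
\end{thm}

\begin{proof}
Existence follows from Theorem \ref{thm:domain}, and (i)$\Rightarrow$(ii) is Proposition \ref{prop:chain}(b). Under (ii), identity \eqref{eq:square} holds for $\cL_T$ on $\CE$, so Step 2 above proves (iii). The same identity shows that a weak solution with finite entropy is an EDI curve.

If $f\in\cF_{\max}$ is bounded, then $u=e^f/\int e^fd\pi$ has finite Fisher information and $\cF_u=\cF_{\min}$. Hence
\begin{equation}\label{eq:bounded}
\text{(R) holds at }e^f\Big/\!\int e^fd\pi\quad\Longleftrightarrow\quad f\in\cF_{\min}.
\end{equation}
Bounded functions are dense in $\cF_{\max}$, so (R) implies $\cF_{\min}=\cF_{\max}$.

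\emph{Proof of} (ii)$\Rightarrow$(iv). We may assume that the integral in (iv) is finite. It is invariant under reparametrization, so we first pass to unit speed \cite[Lem.~1.1.4]{AGS08}, after which $\sqrt\cI$ is integrable. We then change time by $d\tau=dt/(1+\sqrt{\cI(u_t)})$. The new speed is $1+\sqrt\cI$, and both its square and $\cI$ are integrable in $\tau$. Fact \ref{fact:speed}, (ii) and the Cauchy--Schwarz inequality give (iv).

\emph{Failure of} (R). Suppose that (R) fails at $u$, so that $\ell=\log(u\wedge k)\notin\cF_u$ for some $k$. Write $\rho=u\pi$. For $\lambda>0$, let $\ell_\lambda$ minimize $\cE_u(\psi)+\lambda\|\psi-\ell\|^2_{L^2(\rho)}$ over $\psi\in\cF_u$. By the Markov property, $\inf\ell\le\ell_\lambda\le\log k$. As $\lambda\to\infty$ we have $\ell_\lambda\to\ell$ in $L^2(\rho)$, so the closure property forces $\cE_u(\ell_\lambda)\to\infty$. Fix $\lambda$ with
\[
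E:=\cE_u(\ell_\lambda)>2\,\cI(u),
\]
and let $f=\lambda(\ell_\lambda-\ell)$. This function is bounded, $\cE_u(f)<\infty$, and
\begin{equation}\label{eq:EL}
\int f\psi\,d\rho=-\cE_u(\ell_\lambda,\psi)\qquad\text{for all }\psi\in\cF_u .
\end{equation}
Taking $\psi=\ell_\lambda$ gives $\int f\ell\,d\rho=-E-\lambda\|\ell_\lambda-\ell\|^2_{L^2(\rho)}\le-E$. The nonnegative function $\log u-\ell$ vanishes outside $\{u>k\}$, and on that set $f\le0$. Therefore $\int f\log u\,d\rho\le-E$.

For $c\in[\frac12,1]$ and small $t\ge0$, define
\[
u_t=(1+ctf)\,u,\qquad j_t=-c\,\hat u\,\gr\ell_\lambda .
\]
By \eqref{eq:EL}, these are densities and $(u,j)\in\CE$. As $t\to0$, we have $\hat u_t/\hat u\to1$ uniformly and $\cE_u(\log(1+ctf))\to0$. Hence, uniformly in $c$,
\[
\cA(u_t,j_t)\to c^2E,\qquad\cI(u_t)\to\cI(u),\qquad\frac{d}{dt}\cH(u_t)\to c\int f\log u\,d\rho\le-cE .
\]
Since $-cE+\frac12c^2E+\frac12\cI(u)\le-\frac38E+\frac12\cI(u)<0$, there is $t_0>0$ such that $\cL_T(u,j)<0$ for all $T\in(0,t_0]$ and all $c$. By Young's inequality and Fact \ref{fact:speed}, this contradicts both (ii) and (iv). Continuing each curve after time $t_0$ by $P_t^{\cF_{\max}}$ produces EDI curves. They are distinct for distinct $c$ because $f\ne0$, so (iii) fails as well.
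\end{proof}

The weight in condition (R) cannot be omitted.

\begin{example}[$\cF_{\min}=\cF_{\max}$ does not imply uniqueness]\label{ex:cantor}
Let $X=[0,1]$, and let $e=(a_e,b_e)$ run over the gaps of the middle-thirds Cantor set, with lengths $|e|$. Set
\[
\pi=c\sum_e|e|^2(\delta_{a_e}+\delta_{b_e}),\qquad\vartheta=\sum_e(\delta_{(a_e,b_e)}+\delta_{(b_e,a_e)}),
\]
where $c$ normalizes $\pi$. Assumption \ref{as:levy} holds with $M=1/c$, and $\cE(\varphi)=\sum_e|\varphi(b_e)-\varphi(a_e)|^2$.

Choose $N$ gaps to the left of $a_e$ and within distance $1/N$ of it. Let $\psi_N$ start from $0$, rise linearly by $1/N$ across each of these gaps, fall linearly to $0$ across $e$, and be locally constant elsewhere. Then $\cE(\psi_N)=1+1/N$ and $\psi_N\to1_{\{a_e\}}$ in $L^2(\pi)$. So $1_{\{a_e\}}\in\cF_{\min}$, and likewise $1_{\{b_e\}}\in\cF_{\min}$. Finitely supported functions are dense in $\cF_{\max}$, so $\cF_{\min}=\cF_{\max}$.

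Now let $u(a_e)=u(b_e)=1/(2c|e|)$. This density is bounded below, has finite entropy, and has $\cI(u)=0$. The Cantor set is Lebesgue null. Thus for Lipschitz $\psi$ and atoms $x<y$,
\[
|\psi(y)-\psi(x)|^2=\Big|\sum_{e\subset(x,y)}\big(\psi(b_e)-\psi(a_e)\big)\Big|^2\le\sum_e\frac{|\psi(b_e)-\psi(a_e)|^2}{|e|}=2c\,\cE_u(\psi).
\]
This inequality extends to $\cF_u$. For large $k$, the function $\log(u\wedge k)$ is nonconstant and has zero energy, so (R) fails at $u$.
\end{example}

\section{Sharp conditions for fractional kernels}\label{sec:frac}

In this section $X$ is $\R^d$ or $\T^d$, and $J(x,dy)=\eta(x,y)\pi(dy)$ with $\eta$ symmetric and measurable. Fix $\alpha\in(0,2)$ and write $\beta=d+\alpha$. We call $\eta$ \emph{stable-like} if every point has a neighborhood $N$ such that $\eta(x,y)|x-y|^\beta$ is bounded above and below by positive constants for distinct $x,y\in N$.

\begin{thm}[Sufficient conditions]\label{thm:sufficient}
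Under Assumption \ref{as:levy}, condition {\rm(R)} holds in each of the following cases.
\begin{enumerate}
\item[(a)] Every point has a neighborhood $N$ on which $\pi$ has a Lebesgue density bounded above and below by positive constants, and on which $\eta(x+z,y+z)\le S_N\,\eta(x,y)$ whenever all four points lie in $N$.
\item[(b)] $\eta$ is stable-like and $d+\alpha<3$. Here $\pi$ is arbitrary and may be singular.
\item[(c)] $\eta$ is stable-like, $d+\alpha=3$, and $\pi$ has a locally bounded Lebesgue density.
\item[(d)] $\eta$ is stable-like and $\pi$ has a Lebesgue density in $C^{\alpha/2}_{loc}$, which may vanish.
\end{enumerate}
\end{thm}

The proof is in Appendix \ref{app:approx}. Case (a) covers $\pi=e^{-V}dx$ with $V$ locally bounded and any kernel satisfying the shift bound in \cite[Assu.~1(6)]{War}. It requires neither continuity nor positivity of $\eta$, and the shift constant need not tend to $1$. The next theorem shows that (b), (c) and (d) are optimal.

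\begin{thm}[Non-uniqueness]\label{thm:counter}
Let $\eta(x,y)=|x-y|^{-d-\alpha}$ on $\R^d$ or $\T^d$. In each of the following cases there is a compactly supported $\pi=w\,dx$ which satisfies Assumptions \ref{as:levy} and \ref{as:metric} and for which $\cF_{\min}\ne\cF_{\max}$:
\begin{enumerate}
\item[(a)] $d+\alpha>3$, with $w\in C^s$ for any prescribed $s\in(0,\alpha/2)$;
\item[(b)] $d+\alpha=3$, with $w\in L^1$.
\end{enumerate}
Moreover, there is a density $u_0$, bounded above and below, which is the initial datum of a continuum of solutions of \eqref{eq:metricEDI}, and of two distinct weak solutions of $(\dagger)$ with nonincreasing entropy.
\end{thm}

These pairs $(\eta,\pi)$ satisfy all six parts of \cite[Assu.~1]{War}. Both constructions use the following obstruction. Below, $C$ denotes constants independent of the level $n$ and of the test function $\psi$.

\begin{lem}\label{lem:obstruction}
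Let $f\in\cF_{\max}$ be an indicator function. Let $\nu_n^+$ and $\nu_n^-$ be probability measures with bounded $\pi$-densities, concentrated on $\{f=1\}$ and $\{f=0\}$ respectively. Suppose that for all $\psi\in\Lip$,
\[
\int\psi\,d(\nu_n^+-\nu_n^-)\to0,\qquad\Big|\int\psi\,d(\nu^\pm_{n+1}-\nu^\pm_n)\Big|^2\le R_n\,\cE(\psi),
\]
where $\sum_n\sqrt{R_n}<\infty$. Then $f\notin\cF_{\min}$.
\end{lem}

\begin{proof}
Telescoping gives $|\int\psi\,d(\nu_n^+-\nu_n^-)|\le2\sqrt{\cE(\psi)}\sum_{m\ge n}\sqrt{R_m}$ for $\psi\in\Lip$. For fixed $n$ this extends by continuity to $\cF_{\min}$. For $\psi=f$ the left side equals $1$, while the right side tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
It suffices to find $f$ as in Lemma \ref{lem:obstruction}. Indeed, let $u_0=e^f/\int e^fd\pi$. By \eqref{eq:bounded}, (R) fails at $u_0$, and Theorem \ref{thm:criterion} gives the continuum of curves. Moreover $u_0\in\cF_{\max}\setminus\cF_{\min}$, so $t^{-1}\int u_0(u_0-P_t^\cF u_0)\,d\pi$ stays bounded as $t\to0$ for $\cF=\cF_{\max}$ but not for $\cF=\cF_{\min}$. The two weak solutions given by Theorem \ref{thm:domain} therefore differ.

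We build a finite measure with compact support in $\R^d$. Normalizing it, and shrinking it to fit isometrically in $\T^d$, changes only constants.

\emph{Case} (a), \emph{Step 1: two disjoint trees.} Here $d\ge2$. Let $\varrho\in(0,\frac12)$, $\xi=\frac12-\varrho$ and $r_n=\varrho^n$, and define $\gamma<d$ by $2^{dn}=r_n^{-\gamma}$. Let $U=(-1,1)^d$ and $S_i(x)=c_i+\varrho x$, where $c_i$ runs over $\{\pm\frac12\}^d$. For a word $\omega=i_1\dots i_n$ write $S_\omega=S_{i_1}\circ\dots\circ S_{i_n}$. The set
\[
\Omega=\{x\in U:x_1<-1+\xi\}\cup\{x\in U:x_1<1-\xi,\ x_d\in(-\xi,0)\cup(1-\xi,1)\}
\]
is open and connected. It is disjoint from $-\Omega$ and from the cubes $S_i\bar U$. Let $z=(0,\dots,0,1)$. A short vertical segment below $z$, and one above each point $S_iz$, lie in $\Omega$. So for each $i$ we can join $z$ to $S_iz$ by a polygonal arc which lies in $\Omega$ apart from its endpoints. Let $\Gamma$ be the union of these $2^d$ arcs, and put
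\[
T_n^+=\bigcup_{|\omega|=n}S_\omega\Gamma,\qquad T_n^-=-T_n^+=\bigcup_{|\omega|=n}S_\omega(-\Gamma),\qquad T^-=\bigcup_{n\ge0}T_n^- .
\]
The closure of $T^-$ lies in $(-\Gamma)\cup\bigcup_iS_i\bar U$, so it does not contain $z$. The set $\Gamma$ misses $-\Gamma$ and meets $S_i\bar U$ only at $S_iz$. Since $T^-=(-\Gamma)\cup\bigcup_iS_iT^-$, it follows that $\dist(\Gamma,T^-)>0$. Distinct cubes $S_\omega\bar U$ of generation $n$ are at distance at least $2\xi r_n$. By self-similarity, there is $c_0\in(0,1)$ with
\begin{equation}\label{eq:sep}
\dist(T_n^+,T_m^-)\ge c_0r_n\qquad\text{for all }m\ge n .
\end{equation}

\emph{Step 2: the density.} For $q>1$ set
\[
\tau=\tfrac12(q-1)(\beta-3)>0,\qquad a=\tfrac12(\gamma+\beta+\tau),\qquad p=a-1-q(d-1).
\]
As $\varrho\to\frac12$ and $q\to1$, we have $\gamma\to d$ and $p\to\alpha/2$. Fix $\varrho$ and $q$ such that $p>qs$. Let $\delta_n=c_0r_n^q/8$ and
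\[
b_n^\pm(x)=r_n^p\Big(1-\frac{\dist(x,T_n^\pm)}{2\delta_n}\Big)_+,\qquad w^\pm=\sum_nb_n^\pm,\qquad w=w^++w^- .
\]
Since $\|b_n^\pm\|_{C^s}\le Cr_n^{p-qs}$, we have $w\in C^s$. As $w$ is bounded and $(1\wedge|h|^2)|h|^{-\beta}$ is integrable, Assumptions \ref{as:levy} and \ref{as:metric} hold. By \eqref{eq:sep} and symmetry, $w^+w^-=0$. Let $f=1_{\{w^+>0\}}$.

\emph{Step 3: $f$ has finite energy.} The mass of $b_n^\pm$ within $2\delta_n$ of one piece $S_\omega(\pm\Gamma)$ is at most $Cr_n^p\delta_n^{d-1}r_n\le Cr_n^a$. Because $a>\gamma$, the part of $\sum_{m\ge n}b_m^-$ coming from one cube of generation $n$ has mass at most $Cr_n^a$. A ball of radius $R\ge c_0r_n/2$ thus carries at most $C(R/r_n)^dr_n^a$ of this sum. For $x$ in the support of $b_n^+$, the sum vanishes on $B(x,c_0r_n/2)$ by \eqref{eq:sep}. Since $\beta>d$, summing over dyadic annuli gives
\[
\int|x-y|^{-\beta}\sum_{m\ge n}b_m^-(y)\,dy\le Cr_n^{a-\beta}.
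\]
By the symmetry $x\mapsto-x$, we conclude that $\cE(f)\le C\sum_nr_n^{-\gamma}r_n^ar_n^{a-\beta}=C\sum_nr_n^\tau<\infty$.

\emph{Step 4: the trees conduct.} Let $\nu_n^\pm$ be the average, over $|\omega|=n$, of the uniform probability measures on the balls $B(S_\omega(\pm z),\delta_n)$. Both centers lie in $S_\omega\bar U$, so $\int\psi\,d(\nu_n^+-\nu_n^-)=O(r_n)$ for Lipschitz $\psi$.

Fix $\omega$ and $i$. Follow the arc from $S_\omega z$ to $S_{\omega i}z$ by a chain of at most $Cr_n/\delta_n$ balls of radius $\delta_n$, with centers equally spaced along the arc at intervals between $\delta_n/2$ and $\delta_n$. Append the ball $B(S_{\omega i}z,\delta_{n+1})$. On all these balls $w\ge r_n^p/2$. The Lebesgue means of $\psi$ on consecutive balls $B,B'$ therefore satisfy
\[
|\psi_B-\psi_{B'}|^2\le C\delta_n^{\beta-2d}r_n^{-2p}\iint_{B\times B'}|\gr\psi|^2\,d\vartheta .
\]
The balls of all the chains of generation $n$ have bounded overlap. Apply the Cauchy--Schwarz inequality along each chain, and then average over the $2^{d(n+1)}$ pairs $(\omega,i)$. This gives
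\[
\Big|\int\psi\,d(\nu_{n+1}^+-\nu_n^+)\Big|^2\le Cr_n^\gamma\,\frac{r_n}{\delta_n}\,\delta_n^{\beta-2d}r_n^{-2p}\,\cE(\psi)\le Cr_n^\tau\,\cE(\psi),
\]
because the exponent of $r_n$ is $\gamma+\beta-2a+(q-1)(\beta-3)=\tau$. The same holds for $\nu_n^-$, so Lemma \ref{lem:obstruction} applies.

\emph{Case} (b). Now $d=2$ and $\alpha=1$. For $n\ge1$ put
\[
r_n=2^{-n},\qquad\lambda_n=r_n^{3/5},\qquad L_n=\lceil r_n^{-1/2}\rceil,\qquad\delta_n=2^{-L_n}r_n .
\]
Let $\pi_n$ have density $\lambda_n/\delta_n$ on $\{r_{n+1}<|x_1|\le r_n,\ 0<x_2<\delta_n\}$, and let $\pi=\sum_n\pi_n$. From $\pi_n(B(x,h))\le C\lambda_n\min(h^2/\delta_n,h,r_n)$ we get
\[
\sup_x\int|x-y|^{-1}\pi_n(dy)\le C\lambda_nL_n\le Cr_n^{1/10}.
\]
This bound is summable and each $\pi_n$ has bounded density, so Assumptions \ref{as:levy} and \ref{as:metric} follow by uniform convergence. The function $f=1_{\{x_1>0\}}$ satisfies
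\[
\cE(f)\le C\int_0^1\!\!\int_0^1(tt')^{3/5}(t+t')^{-3}\,dt\,dt'<\infty .
\]

Let $I_n=[\frac45r_n,r_n]$, and let $\nu_n^\pm$ be the normalized restriction of $\pi$ to $\{\pm x_1\in I_n\}$. Both sequences converge narrowly to $\delta_0$. Fix $n$, write $r=r_n$, and let $\bar\psi(t)$ be the mean of $\psi$ over the cross-section of the support at $x_1=t$. For $0\le i\le L_n$ put $N=2^i$ and
\[
Y_i=\big\{(t,t')\in[\tfrac25r,r]^2:\ \tfrac3{10}r\le N(t'-t)\le\tfrac35r\big\}.
\]
Given $(t,t')\in I_{n+1}\times I_n$, divide $[t,t']$ into $N$ equal steps. The endpoints of each step form a pair in $Y_i$, and the map from $(t,t')$ to this pair has Jacobian $1/N$. By the Cauchy--Schwarz inequality,
\[
\Delta^2:=\Big|\int\psi\,d(\nu_{n+1}^+-\nu_n^+)\Big|^2\le Cr^{-2}N^3\iint_{Y_i}|\bar\psi(t')-\bar\psi(t)|^2\,dt\,dt' .
\]
Since $\delta_{n+1}\le\delta_n\le r/N$, points of the support with $(x_1,y_1)\in Y_i$ are at distance at most $Cr/N$. Jensen's inequality on the cross-sections then gives
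\[
\Delta^2\le Cr\lambda_n^{-2}\iint_{(x_1,y_1)\in Y_i}|\gr\psi|^2\,d\vartheta .
\]
The sets $Y_i$ are disjoint up to null sets. Averaging over $i$, we obtain $\Delta^2\le Cr\lambda_n^{-2}L_n^{-1}\cE(\psi)\le Cr_n^{3/10}\cE(\psi)$. The same holds for $\nu_n^-$, and Lemma \ref{lem:obstruction} applies again.
\end{proof}

\appendix

\section{Convolution and coarse-graining estimates}\label{app:approx}

We prove Theorem \ref{thm:sufficient}. Fix $u$ and $k$ as in condition (R). Let
\[
\rho=u\pi,\qquad g(z)=\log(z\wedge k)-\log k,\qquad\ell=g(u).
\]
On $[\inf u,\infty)$ the function $g$ is bounded and Lipschitz, it vanishes for $z\ge k$, and
\begin{equation}\label{eq:g}
|g(a)-g(b)|^2\,\theta(a,b)\le\Psi(a,b).
\end{equation}
We must show that $\ell\in\cF_u$. Call a point \emph{good} if it has a neighborhood $B$ such that $\chi\ell\in\cF_u$ for every Lipschitz $\chi$ with compact support in $B$.

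\begin{lem}[Localization]\label{lem:local}
\leavevmode
\begin{enumerate}
\item Let $B$ be an open ball. Suppose that there are uniformly bounded Lipschitz functions $\varphi_n$ on $B$ with $\varphi_n\to\ell$ in $L^1(B,\pi)$ and $\liminf_n\iint_{B\times B}|\gr\varphi_n|^2\hat u\,d\vartheta<\infty$. Then the points of $B$ are good.
\item If all points of an open set $O$ are good, then $\chi\ell\in\cF_u$ for every Lipschitz $\chi$ with compact support in $O$. If all points of $X$ are good, then $\ell\in\cF_u$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functions $\chi\varphi_n$ lie in $\Lip$ and converge to $\chi\ell$ in $L^2(\rho)$. Along a subsequence, their energy on $B\times B$ is bounded, by the product rule and \eqref{eq:levy}. The other pairs which contribute stay a fixed distance from the diagonal, so they have finite $\hat u\vartheta$-measure. Apply the closure property.

(2) The first claim follows from a Lipschitz partition of unity. For the second, take compactly supported $\chi_R\to1$ with $0\le\chi_R\le1$ and bounded Lipschitz constants. Then $\cE_u(\chi_R\ell)\le2\cE_u(\ell)+C$, and the closure property applies.
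\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}(a)]
We show that a point with a neighborhood $N$ as in (a) is good. The double mollification is the dual form of the convolution argument of \cite{Erb}.

On $N\times N$, the Lebesgue density $Q$ of $\vartheta$ satisfies $Q(x+z,y+z)\le CQ(x,y)$. Take concentric balls $B\Subset B'\Subset N$ around the point and an even mollifier $\kappa_\eps$. Put $u_\eps=\kappa_\eps*u$ and $\varphi_\eps=\kappa_\eps*g(u_\eps)$. Then $\varphi_\eps\to\ell$ in $L^1(B)$, and for small $\eps$,
\begin{align*}
\iint_{B\times B}|\gr\varphi_\eps|^2\,\hat u\,Q&\le C\iint_{B'\times B'}|\gr g(u_\eps)|^2\Big(\int\kappa_\eps(z)\,\hat u(x+z,y+z)\,dz\Big)Q\\
&\le C\iint_{B'\times B'}\Psi[u_\eps]\,Q\le C\iint_{N\times N}\Psi[u]\,Q .
\end{align*}
The first step uses Jensen's inequality and the shift bound. The second uses concavity of $\theta$ and \eqref{eq:g}. The third uses convexity of $\Psi$ and the shift bound. Lemma \ref{lem:local} concludes the proof.
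\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}(d)]
Let $w$ be the density of $\pi$ and $Z=\{w=0\}$. A stable-like kernel satisfies the local shift bound, so by the preceding proof all points outside $Z$ are good. Suppose that $Z\ne\emptyset$. Let $\chi$ be Lipschitz and supported in a small ball $B$ on which $\eta\le C|x-y|^{-\beta}$. Put
\[
f=\chi\ell,\qquad\chi_\eps=1\wedge\big(\dist(\cdot,Z)/\eps-1\big)_+ .
\]
Then $\chi_\eps f\in\cF_u$ by Lemma \ref{lem:local}(2), and $\chi_\eps f\to f$ in $L^2(\rho)$. Also
\[
|\gr(\chi_\eps f)|\le|\gr f|+\big(|f(x)|\wedge|f(y)|\big)|\gr\chi_\eps| .
\]
The last term vanishes unless $x,y\in B$ and $u(x),u(y)\le k$, and in that case $\hat u\le k$. It also vanishes unless one of the points, say $x$, lies within $2\eps$ of $Z$. Then $w(x)\le C\eps^{\alpha/2}$ and $w(y)\le C(\eps+|x-y|)^{\alpha/2}$. Therefore
\[
\cE_u(\chi_\eps f)\le2\cE_u(f)+C\eps^{\alpha/2}\int_{\R^d}\Big(1\wedge\frac{|h|^2}{\eps^2}\Big)\frac{(\eps+|h|)^{\alpha/2}}{|h|^{d+\alpha}}\,dh .
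\]
By scaling, the right side is finite and independent of $\eps$. So $f\in\cF_u$, and every point is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}(b) and (c)]
Let $B\Subset N$ be small concentric balls, with $\eta$ comparable to $|x-y|^{-\beta}$ on $N$. In case (c), we also take the density of $\pi$ to be bounded on $N$. We verify the hypothesis of Lemma \ref{lem:local}(1).

Let $\eps=2^{-n}$ with $n$ large, let $\{x_i\}$ be a maximal $\eps$-separated subset of $B$, and let $B_i=B(x_i,\eps)$. These balls cover $B$, and the dilates $8B_i\subset N$ have bounded overlap. Constants below do not depend on $n$ or on the indices of the balls.

\emph{Step 1: cutoffs adapted to $\pi$.} We select good radii with the maximal function, as in the construction of balls with thin boundary in non-doubling harmonic analysis \cite{Tol}. Let $\mu_i$ be the image of $\pi|_{3B_i}$ under $y\mapsto|y-x_i|$. By the weak $(1,1)$ inequality on $\R$, for a large enough absolute constant $C$ the set
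\[
E_i=\big\{t\in[\eps,2\eps]:\ \mu_i([t-r,t+r])\le C\tfrac r\eps\,\pi(3B_i)\text{ for all }r>0\big\}
\]
has Lebesgue measure at least $\eps/2$. Define
\[
\psi_i(x)=\big|E_i\cap[\,|x-x_i|,\infty)\big|\big/|E_i| .
\]
This function equals $1$ on $B_i$, vanishes outside $2B_i$, and is $(2/\eps)$-Lipschitz. If $|x-y|<\eps$ and $\gr\psi_i(x,y)\ne0$, then $x,y\in3B_i$. If $\psi_i$ is not constant on $B(x,r)$, then $E_i$ contains a point within $r$ of $|x-x_i|$, and so $\pi(3B_i\cap B(x,r))\le C(r/\eps)\pi(3B_i)$. For $r\le\eps$ and every $x$, it follows that
\[
\int_{r/2\le|x-y|<r}\frac{|\gr\psi_i|^2}{|x-y|^\beta}\,\pi(dy)\le C\Big(\frac r\eps\Big)^{3-\beta}\eps^{-\beta}\pi(3B_i).
\]
In case (b) we sum over all dyadic $r\le\eps$. In case (c), where $d=2$ and $\beta=3$, we sum over dyadic $r\in[\eps^2,\eps]$. The remaining ball then contributes at most $C\eps^{-2}\int_{|h|<\eps^2}|h|^{-1}dh\le C$. With $\Lambda_n=1$ in case (b) and $\Lambda_n=n$ in case (c), we obtain
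\begin{equation}\label{eq:cutoff}
\sup_x\int_{|x-y|<\eps}\frac{|\gr\psi_i|^2}{|x-y|^\beta}\,\pi(dy)\le C\Lambda_n\eps^{-\beta}\pi(3B_i)+C .
\end{equation}

\emph{Step 2: the approximation.} Let $\pi_i=\pi(8B_i)$, $\rho_i=\rho(8B_i)$ and $u_i=\rho_i/\pi_i$, with $u_i=1$ if $\pi_i=0$. Put $g_i=g(u_i)$ and, on $B$,
\[
\varphi_n=\sum_i\psi_ig_i\Big/\sum_i\psi_i .
\]
The denominator is at least $1$, so these functions are Lipschitz and uniformly bounded. We have $\|\varphi_n-\ell\|_{L^1(B,\pi)}\le C\sum_i\int_{8B_i}|u-u_i|\,d\pi$. As a function of $u$, the last sum is a seminorm bounded by $C\|u\|_{L^1(\pi)}$, and it tends to $0$ for uniformly continuous $u$. Hence $\varphi_n\to\ell$ in $L^1(B,\pi)$.

Set $\Theta_{il}=\pi_i\pi_l\,\theta(u_i,u_l)=\theta(\rho_i\pi_l,\pi_i\rho_l)$. Jensen's inequality for $\theta$ and for $\Psi$, together with \eqref{eq:g}, gives
\begin{equation}\label{eq:jensen}
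\iint_{8B_i\times8B_l}\hat u\,d\pi\,d\pi\le\Theta_{il},\qquad\Theta_{il}\,|g_i-g_l|^2\le\Psi_{il}:=\iint_{8B_i\times8B_l}\Psi[u]\,d\pi\,d\pi .
\end{equation}

\emph{Step 3: pairs with $|x-y|\ge\eps$.} By convexity,
\[
|\gr\varphi_n(x,y)|^2\le\sum_{i,l}1_{2B_i}(x)1_{2B_l}(y)|g_i-g_l|^2 .
\]
For each nonzero term, $\eps+|x_i-x_l|\le6|x-y|$. By \eqref{eq:jensen}, these pairs contribute at most $C\sum_{i,l}(\eps+|x_i-x_l|)^{-\beta}\Psi_{il}$ to the energy. On $8B_i\times8B_l$ we have $|x-y|\le16(\eps+|x_i-x_l|)$. By bounded overlap, the sum is at most $C\cI(u)$.

\emph{Step 4: pairs with $|x-y|<\eps$.} Since $\sum_i\psi_i(y)(g_i-\varphi_n(y))=0$, we have
\[
|\gr\varphi_n(x,y)|\le\sum_i|\gr\psi_i(x,y)|\,|g_i-\varphi_n(y)| ,
\]
and the number of nonzero terms is bounded. Write $l\sim i$ if $|x_i-x_l|\le5\eps$. In a nonzero term $y\in3B_i$, so $|g_i-\varphi_n(y)|\le\omega_i:=\max_{l\sim i}|g_i-g_l|$. Using $\hat u\le(u(x)+u(y))/2$, symmetry and \eqref{eq:cutoff}, we see that these pairs contribute at most
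\[
C\Lambda_n\eps^{-\beta}\sum_i\omega_i^2\,\rho(3B_i)\,\pi(3B_i)+C .
\]
If $l\sim i$, then $3B_i\subset8B_i\cap8B_l$. Monotonicity of $\theta$ therefore gives $\rho(3B_i)\pi(3B_i)\le\Theta_{il}$. By \eqref{eq:jensen} and bounded overlap, the contribution is at most $C\Lambda_ne_n+C$, where
\[
e_n=2^{n\beta}\iint_{x,y\in N,\ |x-y|\le21\cdot2^{-n}}\Psi[u]\,d\pi\,d\pi .
\]
Finally, $\sum_ne_n\le C\cI(u)<\infty$. Hence $\liminf_nne_n=0$, and Lemma \ref{lem:local} applies in both cases.
\end{proof}

\section{Proof of the chain rule}\label{app:chain}

\begin{proof}[Proof of Proposition \ref{prop:chain}]
In Steps 1--3 we assume that $\sup_t\cH(u_t)<\infty$. Then $\{u_t\}$ is uniformly integrable, so $t\mapsto u_t$ is weakly continuous in $L^1(\pi)$. By time reversal and additivity, it suffices to treat $0\le s<t<T$. For $k\ge1$ let
\[
\phi_k(z)=\int_1^z\log(z'\wedge k)\,dz',\qquad\cH_k(u)=\int\phi_k(u)\,d\pi .
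\]
Since $\phi_k$ is continuous with linear growth, $\cH_k$ is continuous for the $L^1$ norm. Also $\cH_k\uparrow\cH$ as $k\to\infty$.

\emph{Step 1: regularization in time.} The averages $\sigma^{-1}\int_0^\sigma(u_{s+\tau},u_{t+\tau})\,d\tau$ converge weakly to $(u_s,u_t)$ in $L^1\times L^1$ as $\sigma\to0$. By Mazur's lemma, there are finite convex combinations
\[
h_n=\sum_ic_{n,i}\,\sigma_{n,i}^{-1}1_{[0,\sigma_{n,i}]},\qquad c_{n,i}>0,\quad\sigma_{n,i}\le\min(1/n,T-t),
\]
such that, with the notation $\langle f\rangle^n_r=\int h_n(\tau)f_{r+\tau}\,d\tau$, we have $\langle u\rangle^n_r\to u_r$ \emph{strongly} in $L^1(\pi)$ at both $r=s$ and $r=t$. This choice is what gives the chain rule at every time. For $n\ge2$ and $r\in[s,t]$ put
\[
v_r^n=(1-\tfrac1n)\langle u\rangle^n_r+\tfrac1n,\qquad j_r^n=(1-\tfrac1n)\langle j\rangle^n_r .
\]
The curve $v^n$ is Lipschitz in $L^1(\pi)$, and
\begin{equation}\label{eq:steklov}
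\partial_rv_r^n=(1-\tfrac1n)\sum_ic_{n,i}\,\frac{u_{r+\sigma_{n,i}}-u_r}{\sigma_{n,i}} .
\end{equation}

\emph{Step 2: the logarithm is admissible.} Fix $n$ and $r$, and let $\varphi=\log(v_r^n\wedge k)$, which is bounded. By convexity, $v_r^n$ has finite entropy and finite Fisher information. Hence $\cE_{v_r^n}(\varphi)<\infty$ by \eqref{eq:trunc}. Concavity of $\theta$ gives $\widehat{v_r^n}\ge\frac12\langle\hat u\rangle^n_r$, so for every $\psi$ and every $i$,
\begin{equation}\label{eq:dominate}
\int_r^{r+\sigma_{n,i}}\cE_{u_\tau}(\psi)\,d\tau\le C_n\,\cE_{v_r^n}(\psi).
\end{equation}

We claim that \eqref{eq:ce} holds for $\varphi$ on each interval $[r,r+\sigma_{n,i}]$. In case (a), Lemma \ref{lem:average} gives $v_r^n\wedge k\in\cF$. Thus $\varphi\in\cF$, and the claim follows from \eqref{eq:dominate} and the definition of $\CE_\cF$. In case (b), condition (R) at $v_r^n$ provides Lipschitz approximations of $\varphi$. After truncating them and passing to a subsequence, we have uniformly bounded $\varphi_m\in\Lip$ with $\varphi_m\to\varphi$ a.e.\ and $\sup_m\cE_{v_r^n}(\varphi_m)<\infty$. By \eqref{eq:dominate}, $\gr\varphi_m\to\gr\varphi$ weakly in $L^2(\hat u_\tau\,d\vartheta\,d\tau)$ on the interval. The function $j/\hat u$ belongs to this space, so \eqref{eq:ce} passes to the limit.

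The claim and \eqref{eq:steklov} give $\int\varphi\,\partial_rv_r^n\,d\pi=\frac12\iint\gr\varphi\,j_r^n\,d\vartheta$. For a.e.\ $x$, the function $r\mapsto v_r^n(x)$ is absolutely continuous. The scalar chain rule and Fubini's theorem now yield
\begin{equation}\label{eq:regchain}
\cH_k(v_t^n)-\cH_k(v_s^n)=\frac12\int_s^t\!\!\iint\gr\log(v_r^n\wedge k)\;j_r^n\,d\vartheta\,dr .
\end{equation}

\emph{Step 3: passage to the limit.} By Step 1, the left side of \eqref{eq:regchain} tends to $\cH_k(u_t)-\cH_k(u_s)$. Let $F=\frac12(\Psi[u]+j^2/\hat u)$, which belongs to $L^1(dr\,d\vartheta)$. By Young's inequality and joint convexity,
\[
|\gr\log(v^n\wedge k)\;j^n|\le\frac12\Big(\Psi[v^n]+\frac{(j^n)^2}{\widehat{v^n}}\Big)\le\langle F\rangle^n .
\]
Translations in time are continuous in $L^1$. Thus, on $[s,t]$, we have $\langle F\rangle^n\to F$ in $L^1(dr\,d\vartheta)$ and $v^n\to u$ in $L^1(dr\,d\pi)$. By \eqref{eq:levy}, also $j^n\to j$ in $L^1((1\wedge\mathsf d)\,dr\,d\vartheta)$. Pass to a subsequence along which all three converge almost everywhere.

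On $\{\hat u>0\}$, the integrand in \eqref{eq:regchain} converges to $\gr\log(u\wedge k)\,j$. On $\{\hat u=0\}$, finiteness of $F$ forces $F=0$, so the integrand tends to $0$. The generalized dominated convergence theorem gives
\[
\cH_k(u_t)-\cH_k(u_s)=\frac12\int_s^t\!\!\iint_{\{\hat u_r>0\}}\gr\log(u_r\wedge k)\;j_r\,d\vartheta\,dr .
\]
The integrand is bounded by $F$. Letting $k\to\infty$ proves \eqref{eq:chain}, and the stated estimate follows from the Cauchy--Schwarz inequality.

\emph{Step 4: the entropy is bounded.} Now assume only that $H(t):=\cH(u_t)$ is finite for every $t$. Let $L=\int_0^T\sqrt{\cA(u_r,j_r)\cI(u_r)}\,dr<\infty$, and let $K$ be the closed set of times in no neighborhood of which $H$ is bounded.

Suppose that $(a,b)$ misses $K$. Steps 1--3, applied on compact subintervals, show that $H$ is bounded on $(a,b)$. By lower semicontinuity it is bounded on $[a,b]$. Applying Steps 1--3 on $[a,b]$, we find that its oscillation there is at most $L$.

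If $K$ were nonempty, Baire's theorem for the closed sets $K\cap\{H\le m\}$ would give a number $m$ and a relatively open interval $O\subset[0,T]$ with $\emptyset\ne K\cap O\subset\{H\le m\}$. Each point of $O\setminus K$ is joined to a point of $K\cap O$ by an interval whose interior misses $K$. Hence $H\le m+L$ on $O$, which contradicts $K\cap O\ne\emptyset$. So $K$ is empty, $H$ is bounded on $[0,T]$, and Steps 1--3 apply.
\end{proof}

\end{document}
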